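\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Dynamics in the commutant of the Taylor shift on model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the inner functions $\theta$ for which some operator commuting with the Taylor (backward) shift on the model space $K_\theta$ is hypercyclic. This happens exactly if $\theta$ is singular and its measure vanishes on all Beurling--Carleson sets, that is, if $\theta$ is cyclic in the Bergman space. The result solves, for every $\theta$, a problem of Baranov and Lishanskii on truncated Toeplitz operators.
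\end{abstract}

\section{Introduction}

Let $\theta$ be a nonconstant inner function on the unit disc $\D$ and let $K_\theta:=H^2\ominus\theta H^2$ be its model space. By Beurling's theorem, these are the nontrivial closed subspaces of $H^2$ which are invariant under the Taylor (backward) shift
\[
(Tf)(z):=(f(z)-f(0))/z .
\]
We write $P_\theta$ for the orthogonal projection onto $K_\theta$. The truncated Toeplitz operator with symbol $\vp\in H^\infty$ is given by $A_\vp x:=P_\theta(\vp x)$ for $x\in K_\theta$, and its iterates satisfy
\[
A_\vp^nP_\theta f=P_\theta(\vp^nf)\qquad(f\in H^2).
\]
On $K_\theta$ we have $T=A_z^*$, and by Sarason's theorem \cite{Sar67} the commutant of $T$ consists of the adjoints $A_\vp^*=A_{\overline\vp}$. The conjugation $Jx:=\theta\overline{zx}$ on $K_\theta$ satisfies $JA_\vp J=A_\vp^*$ (see \cite{Sar07}). Hence $A_\vp$ and $A_\vp^*$ have the same dynamics, and we work with $A_\vp$.

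The eigenfunctions of $T$ on $H^2$ are the multiples of the Cauchy kernels
\[
\gamma(\alpha)(z):=\frac1{1-\alpha z}\qquad(\alpha\in\D),
\]
and $\gamma(\alpha)$ lies in $K_\theta$ if and only if $\theta(\overline\alpha)=0$. Our main concern is the case in which none of them does. Let $m$ be the normalized arc length measure on the unit circle $\T$. For a finite positive measure $\nu$ on $\T$ which is singular with respect to $m$ we put $\|\nu\|:=\nu(\T)$ and
\[
S_\nu(z):=\exp\Big(-\int\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta)\Big)\qquad(z\in\C\setminus\supp\nu).
\]
Up to a unimodular constant, each inner function without zeros is of this form. With $U(E,t):=\{z\in\C:\dist(z,E)<t\}$, a compact set $E\subset\T$ is called a \textit{Beurling--Carleson set} if
\[
\int_0^1m\big(U(E,t)\cap\T\big)\,\frac{dt}t<\infty .
\]
Equivalently, $m(E)=0$ and the complementary arcs $I$ of $E$ satisfy $\sum_I m(I)\log(1/m(I))<\infty$. Let $A^2_\beta$, for $\beta>-1$, be the Bergman space on $\D$ with weight $(1-|z|)^\beta$. The theorem of Korenblum \cite{Kor} and Roberts \cite{Rob} says that $S_\nu A^2_\beta$ is dense in $A^2_\beta$ if and only if $\nu$ vanishes on all Beurling--Carleson sets.\\

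An operator $A$ on a separable Banach space is \textit{hypercyclic} if some orbit $\{A^nx:n\ge0\}$ is dense. By Birkhoff's theorem, this means that for all nonempty open sets $U,V$ some $A^n(U)$ meets $V$. The operator is \textit{(weakly) supercyclic} if the scalar multiples of some orbit form a (weakly) dense set. Our general reference is \cite{BM09}.

Godefroy and Shapiro \cite{GS} described the hypercyclic operators commuting with $T$ on $H^2$, and Bourdon and Shapiro \cite{BS} studied the same question on the Bergman space. For model spaces, Baranov and Lishanskii \cite[Section 1.2]{BL} asked whether a truncated Toeplitz operator can be hypercyclic. They observed that no $A_\vp$ with $\vp\in H^\infty$ is hypercyclic if $\theta$ has a zero, and they posed the problem to decide, for a given singular inner function $\theta$, whether there is a hypercyclic truncated Toeplitz operator on $K_\theta$ with analytic or antianalytic symbol. The earlier results known to us are negative. Certain symbols $a\overline z+b+cz$ are excluded in \cite{BL}. Shkarin \cite{Shk} proved that no operator commuting with the Volterra operator is weakly supercyclic, which by \cite{Sar65} settles the case of a point mass.

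We solve the problem for all $\theta$. For $\theta=S_\mu$ the following statements turn out to be equivalent:
\begin{itemize}
\item $A_\vp$ is hypercyclic for some $\vp\in H^\infty$.
\item $A_\vp$ is weakly supercyclic for some $\vp\in H^\infty$.
\item For each $R>1$, the operator $A_\vp$ is hypercyclic for a generic $\vp$ in the ball of radius $R$ of $H^\infty$, equipped with the metric of $H^2$.
\item $\mu$ vanishes on all Beurling--Carleson sets.
\end{itemize}

In Section 2 we show that the last condition is necessary, by extending the commutator argument of \cite{Shk}.

Sufficiency is proved in Section 3, using Cauchy transforms, which also appear in the work of M\"uller and Thelen \cite{MT}. On Bergman spaces $A^p(\Omega)$ with $p\ge2$ the unimodular eigenfunctions $\gamma(\alpha)$ may be missing. They replace them by Cauchy transforms of measures, that is, by means of the $\gamma(\alpha)$, on which $T$ acts by multiplying the measure. Our transforms have a similar form, with measures on small circles around pieces of $\supp\mu$. In \cite{MT} the transforms are fed into Kitai's criterion, which cannot apply here (Remark \ref{rem}). We use them instead to perturb a given symbol so that $A_\vp$ becomes periodic on a large invariant subspace. The pieces are selected as in Roberts' decomposition of singular measures \cite{Rob}.

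\section{Weak dynamics of $A_\vp$}

We need the following fact from \cite[Lemmas 1.3 and 2.3]{Shk}. If $(x_n)$ is a sequence in a Hilbert space of dimension greater than $1$, and if some continuous linear functional $L\ne0$ satisfies $|L(x_n)|=O(\|x_n\|/n)$, then the scalar multiples of the $x_n$ are not weakly dense.

\begin{thm}\label{neg}
Let $\theta$ be an inner function whose singular factor is $S_\mu$. If $\mu(E)>0$ for some Beurling--Carleson set $E$, then no $A_\vp$ with $\vp\in H^\infty$ is weakly supercyclic on $K_\theta$.
\end{thm}

\begin{proof}
Let $S$ be the singular inner function of the measure $\frac12\mu|_E$, so that $\theta=S^2\theta_1$ with $\theta_1$ inner. Put $X:=A^2_4$ and let $Y$ be the closure of $SX$ in $X$. By the Korenblum--Roberts theorem $Y\ne X$. Since $Y$ is invariant under multiplication by $H^\infty$ and the polynomials are dense in $X$, we have $1\notin Y$.

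Suppose that $x$ is a weakly supercyclic vector for $A:=A_\vp$. The line $\C x$ is weakly closed and has dense complement, so the span of $\{A^nx:n\ge1\}$ is dense in $K_\theta$. For $u\in H^2$ we put
\[
\Phi u:=\vp'xu,\qquad \Psi u:=\vp\,(u'x-ux').
\]
Since $|u(z)|\le\|u\|_2(1-|z|)^{-1/2}$, $|u'(z)|\le c\|u\|_2(1-|z|)^{-3/2}$ and $|\vp'(z)|\le\|\vp\|_\infty(1-|z|)^{-1}$, both functions are bounded by a constant times $\|u\|_2(1-|z|)^{-2}$. Thus $\Phi,\Psi:H^2\to X$ are continuous. The identity
\[
(\theta u)'=S\,\big(2S'\theta_1u+S(\theta_1u)'\big)
\]
and the same estimates show that $\Phi$ and $\Psi$ map $\theta H^2$ into $SX$. A direct calculation gives $\Psi(\vp^nx)=n\Phi(\vp^nx)$. As $A^nx-\vp^nx\in\theta H^2$, we obtain
\begin{equation}\label{der}
\Psi(A^nx)-n\Phi(A^nx)\in Y\qquad(n\in\N).
\end{equation}

We claim that $\Phi(K_\theta)\not\subset Y$. Otherwise \eqref{der} yields $\Psi(K_\theta)\subset Y$, and hence $\Psi(H^2)\subset Y$. Then $\vp x=\Psi(z)-z\Psi(1)\in Y$. So the closed subspace $Y\cap H^2$ of $H^2$ contains $\theta H^2$ and all $\vp^nx$ with $n\ge1$. It therefore equals $H^2$, which contradicts $1\notin Y$.

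By the Hahn--Banach theorem there is $\Lambda\in X'$ which vanishes on $Y$ and for which $L:=\Lambda\circ\Phi$ is nonzero on $K_\theta$. According to \eqref{der},
\[
n\,|L(A^nx)|=|\Lambda(\Psi(A^nx))|\le\|\Lambda\circ\Psi\|\,\|A^nx\|_2 .
\]
By the fact quoted above, $x$ is not weakly supercyclic, a contradiction.
\end{proof}

\section{Topological dynamics of $A_\vp$}

For $R>1$ let $\mathcal B_R:=\{\vp\in H^\infty:\|\vp\|_\infty\le R\}$. With the metric of $H^2$ this is a complete metric space.

\begin{thm}\label{main}
Let $\mu\ne0$ be a finite positive singular measure on $\T$ which vanishes on all Beurling--Carleson sets, and let $\theta=S_\mu$ and $R>1$. Then the symbols $\vp\in\mathcal B_R$ for which $A_\vp$ is hypercyclic on $K_\theta$ form a dense $G_\delta$-set in $\mathcal B_R$.
\end{thm}

Theorems \ref{neg} and \ref{main} give the equivalences stated in the introduction. They also decide the matter for all other inner functions.

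\begin{corollary}\label{all}
Let $\theta=bS_\mu$ be a nonconstant inner function, where $b$ is a Blaschke product.
\begin{enumerate}
\item Some $A_\vp$ with $\vp\in H^\infty$ is hypercyclic on $K_\theta$ if and only if $b$ is constant and $\mu$ vanishes on all Beurling--Carleson sets.
\item Some $A_\vp$ with $\vp\in H^\infty$ is supercyclic, or equivalently some such operator is weakly supercyclic, if and only if $b$ has degree at most $1$ and $\mu$ vanishes on all Beurling--Carleson sets.
\end{enumerate}
\end{corollary}

\begin{proof}
The condition on $\mu$ is necessary by Theorem \ref{neg}. If $b_0$ is a finite Blaschke product dividing $b$, then $P_{b_0}$ maps $K_\theta$ onto $K_{b_0}$ and intertwines the operators $A_\vp$ on the two spaces. There is no hypercyclic operator on $\C$ and no supercyclic operator on $\C^2$ (see \cite{Her}), so the conditions on $b$ are necessary.

For sufficiency, in view of Theorem \ref{main} only the case that $b$ has a single zero $a$ remains. If $\mu=0$ then $K_\theta$ is one-dimensional. Otherwise choose $\vp$ such that $A_\vp$ has a hypercyclic vector $y$ in $K_{S_\mu}$. Adding a multiple of $S_\mu$ to $\vp$, we achieve $\vp(a)=1$. The isomorphism $x\mapsto(x(a),P_{S_\mu}x)$ from $K_\theta$ onto $\C\oplus K_{S_\mu}$ turns $A_\vp$ into $1\oplus A_\vp$, for which $(1,y)$ is supercyclic.
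\end{proof}

\begin{corollary}
Let $V$ be a contraction of class $C_0$ on a nonzero separable Hilbert space. Then $\vp(V)$ is hypercyclic for some $\vp\in H^\infty$ if and only if $V$ has a cyclic vector and the minimal function $\theta$ of $V$ is a singular inner function whose measure vanishes on all Beurling--Carleson sets.
\end{corollary}

\begin{proof}
Since $\vp(V)$ lies in the weakly closed algebra generated by $V$, a hypercyclic vector for $\vp(V)$ is cyclic for $V$. A cyclic $C_0$-contraction is quasisimilar to $A_z$ on $K_\theta$ (see \cite[Chapter III]{Ber}), and the quasiaffinities also intertwine $\vp(V)$ and $A_\vp$. As they have dense range, they preserve hypercyclicity, and Corollary \ref{all} applies.
\end{proof}

\begin{example}
Consider the symmetric Cantor set in $\T$ whose $k$-th generation consists of $2^k$ arcs of measure $2^{-k}/(k+1)$. Its natural measure $\mu$ satisfies $\mu(I)\le c\,m(I)\log(e/m(I))$ for all arcs $I$. Such measures vanish on Beurling--Carleson sets (cf.\ \cite{Sha}, \cite{Rob}), so Theorem \ref{main} applies. On the other hand, the middle-third Cantor set is a Beurling--Carleson set. For its natural measure no $A_\vp$ is weakly supercyclic.
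\end{example}

\begin{remark}\label{rem}
The bilinear form $[x,y]:=\langle x,Jy\rangle$ on $K_\theta$ is nondegenerate and satisfies $[A_\vp x,y]=[x,A_\vp y]$. So the orbit of $(x,y)$ under $A_\vp\oplus A_\vp$ lies in the kernel of the functional $(u,v)\mapsto[u,y]-[x,v]$, and $A_\vp\oplus A_\vp$ is never cyclic. Hence all hypercyclic operators in Theorem \ref{main} fail the Hypercyclicity Criterion. The first operators of this kind were constructed by de la Rosa and Read \cite{dlRR} and, on Hilbert space, by Bayart and Matheron \cite{BM07}.

Our results concern analytic and antianalytic symbols. We do not know which model spaces carry a hypercyclic truncated Toeplitz operator with an arbitrary symbol.
\end{remark}

We now prepare the proof of Theorem \ref{main}. Let $\nu$ be a singular measure, $|z|\le2$ and $t:=\dist(z,\supp\nu)>0$. The definition of $S_\nu$ gives
\begin{equation}\label{pois}
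\big|\log|S_\nu(z)|\big|\le3\big|1-|z|\big|\int\frac{d\nu(\zeta)}{|\zeta-z|^2}\le\frac{3\|\nu\|\,\big|1-|z|\big|}{t^2},
\end{equation}
and $|S_\nu'(z)|\le2\|\nu\|/t^2$ if $z\in\T$. Divisibility by $S_\nu$ is therefore a local matter: $h\in H^\infty$ belongs to $S_\nu H^\infty$ as soon as $h/S_\nu$ is bounded on the part of $\D$ lying in some neighbourhood of $\supp\nu$. In particular, $S_\nu H^\infty\cap S_\sigma H^\infty=S_{\nu+\sigma}H^\infty$ if the supports of $\nu$ and $\sigma$ are disjoint.

Let $\sigma\ne0$ be a singular measure with support $K$, and let $f$ be holomorphic in an open set $W\supset K$. Take a cycle $\Gamma$ in $W\setminus K$ whose index has only the values $0$ and $1$, equals $1$ on $K$ and vanishes outside $W$. For $z\notin K\cup\Gamma$ we define
\begin{equation}\label{cauchy}
(C_\sigma f)(z):=\ind_\Gamma(z)\frac{f(z)}{S_\sigma(z)}+\frac1{2\pi i}\int_\Gamma\frac{f(w)}{S_\sigma(w)}\,\frac{dw}{z-w},
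\end{equation}
where the first term is read as $0$ outside $W$. By Cauchy's formula the right hand side does not depend on $\Gamma$, so $C_\sigma f$ is holomorphic in $\C\setminus K$. Outside $\Gamma$ it is a Cauchy transform, that is, a mean of the kernels $\gamma(1/w)$. The function $S_\sigma C_\sigma f$ is the analogue of Hermite's interpolation polynomial, with $S_\sigma$ in place of the node polynomial.

\begin{lemma}\label{interp}
Let $v:=S_\sigma C_\sigma f$.
\begin{enumerate}
\item The function $v$ is holomorphic in $\C\setminus K$ and bounded in $\D$, and $(v-f)/S_\sigma$ extends holomorphically to a neighbourhood of $K$.
\item Let $N$ be a sufficiently large multiple of $8$ and $\ell:=2\pi/N$. Let $\zeta_1,\dots,\zeta_s\in\T$ be distinct points whose angular distances are multiples of $8\ell$. Suppose that $\sigma=\sum_j\sigma_j$, where
\[
\supp\sigma_j\subset\{|z-\zeta_j|\le\ell/2\},\qquad\|\sigma_j\|\le\tau:=\frac{\log N}{1000\,N}.
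\]
If $W$ contains the discs $\Delta_j:=\{|z-\zeta_j|\le2\ell\}$ and $|f|\le\delta$ on them, then
\[
|v|\le\delta N^{1/100}(1+|S_\sigma|)\qquad\text{in }\C\setminus K .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. Near $K$ the function $(v-f)/S_\sigma$ equals the integral term in \eqref{cauchy}, which is holomorphic there. Hence $v$ is bounded in $\D$ near $K$. It is continuous on the rest of $\overline\D$.

2. Points at angular distance $8k\ell\le\pi$ have Euclidean distance at least $5k\ell$. In particular, the discs $\Delta_j$ are disjoint. For $\rho\in\{\ell,2\ell\}$ let $\Gamma_\rho$ consist of the circles $|w-\zeta_j|=\rho$. For $w\in\Gamma_\rho$, \eqref{pois} gives
\[
\big|\log|S_\sigma(w)|\big|\le6\ell\,\tau\Big(\frac4{\ell^2}+2\sum_{k\ge1}\frac4{25k^2\ell^2}\Big)\le\frac{30\tau}\ell\le\frac{\log N}{200}.
\]
Fix $z\notin K$. We take $\rho=2\ell$ if $|z-\zeta_j|\le3\ell/2$ for some $j$, and $\rho=\ell$ otherwise. Then $\dist(z,\Gamma_\rho)\ge\ell/2$. For $t\ge\ell$ only $O(t/\ell)$ of the $\zeta_j$ lie within distance $t$ of $z$, whence
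\[
\int_{\Gamma_\rho}\frac{|dw|}{|z-w|}\le c\log N
\]
with an absolute constant $c$. Now \eqref{cauchy} yields $|v(z)|\le\delta+c\,\delta|S_\sigma(z)|N^{1/200}\log N$, which proves the assertion for large $N$.
\end{proof}

Lemma \ref{interp} will be used to make the symbol constant, modulo $S_\sigma$, on each piece of $\supp\sigma$. These constants have to be unimodular. The next lemma serves to correct the modulus.

\begin{lemma}\label{Q}
Let $n\ge5$ and $B:=\{e^{it}:|t|\le2\pi/n\}$. There is a function $Q$ holomorphic in $\C\setminus B$ with $Q(0)=0$, $|Q|\le2n$ and $\re Q=1$ on $\T\setminus B$.
\end{lemma}

\begin{proof}
Let $I:=\{e^{it}:|t|\le\pi/n\}$ and $g:=n^2\,1_I*1_I$. Then $g$ is supported on $B$, and its Fourier coefficients are nonnegative with $\hat g(0)=1$ and $\sum_k\hat g(k)=g(1)=n$. The function
\[
h(z):=\int\frac{\zeta+z}{\zeta-z}\,g(\zeta)\,dm(\zeta)
\]
equals $1+2\sum_{k\ge1}\hat g(k)z^k$ in $\D$ and satisfies $h(1/\overline z)=-\overline{h(z)}$. So $|h|\le n$ in $\C\setminus B$ and $\re h=0$ on $\T\setminus B$. We take $Q:=1-h$.
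\end{proof}

From now on $\mu$ is as in Theorem \ref{main}, and $c$ denotes positive constants which depend at most on $\|\mu\|$. Let $F\subset\T$ be compact, $0\le\nu\le\mu$ and $\vp\in H^\infty$. For an even integer $n$ we call $(F,\nu,\vp)$ \textit{$n$-admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] $\dist(F,\supp\nu)\ge n^{-20}$.
\item[(A2)] There is a function $\psi$ holomorphic in $U:=U(F,n^{-50})$ with $e^\psi=\vp$ on $U\cap\D$, $|\psi|\le n$ on $U$ and $|\re\psi|\le n^{-2}$ on $U\cap\T$.
\item[(A3)] $\vp^d-1\in S_\nu H^\infty$ for some $d\in\N$.
\end{enumerate}
Here $\nu$ is the part of $\mu$ which has been dealt with, and $F$ carries the part still to be treated. For large $n$, condition (A1) and \eqref{pois} imply
\begin{equation}\label{S}
\tfrac12\le|S_\nu|\le2\quad\text{on }U,\qquad|S_\nu'|\le cn^{40}\quad\text{on }U\cap\T .
\end{equation}

\begin{lemma}\label{step}
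There is $n_0$, depending only on $\|\mu\|$, with the following property. Let $n\ge n_0$ be even, $N:=n^{800}$, and let $(F,\nu,\vp)$ be $n$-admissible. Then there are disjoint compact sets $P,F^*\subset F$, a compact set $P'\subset P$ and a function $h\in H^\infty$ with $\|h\|_\infty\le5/n$ such that, with $F':=(F^*\cup P)\setminus P'$,
\begin{enumerate}
\item $(F',\ \nu+\mu|_{P'},\ \vp e^h)$ is $n^{100}$-admissible,
\item $\mu(F\setminus(F^*\cup P))\le8\|\mu\|/n$ and $\mu(P)\le8\mu(P')$,
\item $m\big(U(F^*,N^{-2})\cap\T\big)\log N\le4000\,\big(\mu(P)+\|\mu\|/N\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We put $M:=n^{400}$ and $B':=\{e^{it}:|t|<4\pi/n\}$. For every $k\in\N$, averaging over $\omega\in\T$ shows that one of the sets
\[
G(k,\omega):=\{\zeta\in\T:\omega\zeta^k\in B'\}
\]
has $\mu$-measure at most $4\|\mu\|/n$. We fix such sets $G_1=G(M,\omega_1)$ and $G_2=G(N^2,\omega_2)$.

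\smallskip
\textit{Step 1: the modulus.} Let $\chi:\T\to[0,1]$ have Lipschitz constant at most $4n^{50}$, with $\chi=1$ on $U(F,n^{-50}/4)\cap\T$ and $\chi=0$ outside $U(F,n^{-50}/2)$. On $U(F,n^{-50}/2)$, Cauchy's estimate gives $|\psi'|\le2n^{51}$. In view of \eqref{S}, the function
\[
g:=\chi\,\overline{S_\nu}\,\re\psi,
\]
extended by $0$ to $\T$, has Lipschitz constant at most $cn^{51}$, and $|g|\le n^{-2}$. By Jackson's theorem there is a Laurent polynomial $p(z)=\sum_{|k|<M}p_kz^k$ with
\[
|p-g|\le cn^{51}/M=cn^{-349}\quad\text{on }\T .
\]
In particular, $|p|\le2n^{-2}$ on $\T$. With $Q$ from Lemma \ref{Q} we define
\[
u(z):=-p(z)\,Q(\omega_1z^M).
\]
In $\D$ we have $|z^Mp(z)|\le2n^{-2}$ and, by Schwarz's lemma, $|Q(\omega_1z^M)|\le2n|z|^M$. Hence $u\in H^\infty$ and $\|u\|_\infty\le4/n$. For $1\le|z|\le1+1/M$ the maximum principle gives $|p(z)|\le2n^{-2}|z|^M\le6n^{-2}$.

Let $\widetilde F:=F\setminus G_1$ and $\widetilde U:=U(\widetilde F,1/(nM))$. The distance from $\widetilde F$ to $\{\zeta:\omega_1\zeta^M\in B\}$ is at least $4/(nM)$. So $u$ is holomorphic in $\widetilde U$, with $|u|\le12/n$. Consequently,
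\[
\widetilde\psi:=\psi+S_\nu u
\]
is holomorphic in $\widetilde U$ and $|\widetilde\psi|\le2n$. On $\widetilde U\cap\T$ we have $S_\nu g=\re\psi$ and $\re Q(\omega_1z^M)=1$, so that
\begin{equation}\label{real}
|\re\widetilde\psi|=\big|\re\big(S_\nu\,(p-g)\,Q(\omega_1z^M)\big)\big|\le cn^{-348}\quad\text{on }\widetilde U\cap\T .
\end{equation}

\smallskip
\textit{Step 2: the pieces.} The set $\T\setminus G_2$ consists of $N^2$ closed arcs, each of measure less than $N^{-2}$, with mutual distances at least $1/(nN^2)=n^{-1601}$. Their nonempty intersections with $\widetilde F$ will be called \textit{cells}. Every $N$-th of the midpoints of the arcs of $G_2$ is used to divide $\T$ into consecutive arcs $I_1,\dots,I_N$ of length $\ell=2\pi/N$. We denote the midpoint of $I_j$ by $\zeta_j$. Each cell lies in exactly one $I_j$.

Let $\tau$ be as in Lemma \ref{interp}. For each $j$ we choose a family of cells in $I_j$ which is maximal, with respect to inclusion, among the families of total $\mu$-measure at most $\tau$. Let $P_j$ be its union, $P:=\bigcup_jP_j$, and let $F^*$ be the union of all other cells. Let $P'$ be the union of the $P_j$ over one residue class of $j$ modulo $8$, chosen so that $\mu(P')\ge\mu(P)/8$. Since $F^*\cup P=F\setminus(G_1\cup G_2)$, statement 2 holds.

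At most $2\mu(P)/\tau$ indices $j$ satisfy $\mu(P_j)\ge\tau/2$. For any other $j$, maximality implies that each cell of $F^*$ in $I_j$ has $\mu$-measure greater than $\tau/2$. There are at most $2\|\mu\|/\tau$ such cells altogether. Hence
\[
m\big(U(F^*,N^{-2})\cap\T\big)\le\frac{2\mu(P)}\tau\cdot\frac2N+\frac{2\|\mu\|}\tau\cdot\frac2{N^2},
\]
which is statement 3.

\smallskip
\textit{Step 3: interpolation.} Let $\sigma:=\mu|_{P'}$, and let $j$ run through the chosen residue class with $P_j\ne\emptyset$. Since $N=M^2$, the disc $\Delta_j=\{|z-\zeta_j|\le2\ell\}$ lies in $U(\widetilde F,1/(2nM))$, where $|\widetilde\psi'|\le4n^2M$. Thus $|\widetilde\psi-\widetilde\psi(\zeta_j)|\le cn^2/M$ on $\Delta_j$. By \eqref{real} there is $\lambda_j\in2\pi i\,\mathbb Q$ with
\[
|\widetilde\psi-\lambda_j|\le cn^{-348}\quad\text{on }\Delta_j .
\]
We define $f:=(\lambda_j-\widetilde\psi)/S_\nu$ near $\Delta_j$ and put $v:=S_\sigma C_\sigma f$ (and $v:=0$ if $\sigma=0$). As $N^{1/100}=n^8$, Lemma \ref{interp} and \eqref{S} give
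\begin{equation}\label{v}
|v|\le n^{-300}(1+|S_\sigma|)\quad\text{in }\C\setminus\supp\sigma .
\end{equation}
Hence $h:=S_\nu(u+v)$ satisfies $\|h\|_\infty\le5/n$.

It remains to verify statement 1. Put $n':=n^{100}$. The set $F'$ is the union of the cells outside $P'$, so it is compact and $\dist(F',P')\ge n^{-1601}\ge(n')^{-20}$. Moreover, $\nu+\sigma\le\mu$ because $P'$ does not meet $\supp\nu$. This gives (A1).

The set $U':=U(F',(n')^{-50})$ lies in $\widetilde U$ and does not meet $\supp\sigma$. By \eqref{S}, applied also to $F'$, $\sigma$ and $n'$, we have $|S_\nu|\le2$ and $|S_\sigma|\le2$ on $U'$. So \eqref{v} yields $|S_\nu v|\le6n^{-300}$ there. The function $\widetilde\psi+S_\nu v$ is holomorphic in $U'$, is bounded by $2n+1\le n'$, and is a logarithm of $\vp e^h$ on $U'\cap\D$. By \eqref{real}, its real part on $U'\cap\T$ has modulus at most $cn^{-348}+6n^{-300}\le(n')^{-2}$. This is (A2).

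Finally, $e^h-1\in S_\nu H^\infty$, and therefore $(\vp e^h)^d-1\in S_\nu H^\infty$. On $\Delta_j\cap\D$ we have
\[
\vp e^h=\exp\big(\lambda_j+S_\nu(v-f)\big).
\]
Choose a multiple $d'$ of $d$ with $d'\lambda_j\in2\pi i\,\mathbb Z$ for all $j$. By Lemma \ref{interp}, the function $((\vp e^h)^{d'}-1)/S_\sigma$ is bounded in $\D$ near $\supp\sigma$. Thus $(\vp e^h)^{d'}-1$ belongs to $S_\nu H^\infty\cap S_\sigma H^\infty=S_{\nu+\sigma}H^\infty$, which is (A3).
\end{proof}

The hypothesis on $\mu$ has not been used so far. It guarantees that iterating Lemma \ref{step} exhausts the measure.

\begin{proposition}\label{periodic}
Let $R>1$, $\vp_0\in\mathcal B_R$ and $\eps>0$. Then there are $\vp\in H^\infty$, a measure $0\le\nu\le\mu$ with $m(\supp\nu)=0$ and $d\in\N$ such that
\[
\|\vp\|_\infty<R,\qquad\|\vp-\vp_0\|_2<\eps,\qquad\|\mu-\nu\|<\eps,\qquad\vp^d-1\in S_\nu H^\infty .
\]
\end{proposition}

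\begin{proof}
By approximation we may assume that $\vp_0$ is a polynomial without zeros on $\T$ and that $\|\vp_0\|_\infty<R$. Choose a compact set $F_1\subset\T$ with $m(F_1)=0$ and $\mu(\T\setminus F_1)<\eps/3$. Let $G\supset F_1$ be a finite union of open arcs with disjoint closures, and let $O$ be the outer function with $O(0)>0$, $|O|=1/|\vp_0|$ on $G$ and $|O|=1$ on $\T\setminus G$. As $m(G)\to0$ we have $O(0)\to1$ and $\|O\|_2\to1$, hence $O\to1$ in $H^2$. For suitable $G$, the function $\vp_1:=\vp_0O$ therefore satisfies
\[
\|\vp_1-\vp_0\|_2<\eps/2,\qquad\|\vp_1\|_\infty\le\max\{1,\|\vp_0\|_\infty\}<R .
\]
The function $\log|\vp_1|$ is harmonic in $\D$ near $\T$ and tends to $0$ at every point of $G$. By reflection, a branch of $\log\vp_1$ extends holomorphically across each arc of $G$ and is purely imaginary on it. Thus $(F_1,0,\vp_1)$ is $n_1$-admissible for all large even $n_1$.

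Let $n_{k+1}:=n_k^{100}$ and $N_k:=n_k^{800}$. Starting with $\nu_1=0$, Lemma \ref{step} produces $n_k$-admissible triples $(F_k,\nu_k,\vp_k)$, together with sets $P_k$, $P_k'$, $F_k^*$ and functions $h_k$. Since $\sum_k\|h_k\|_\infty\le10/n_1$, we can choose $n_1$ so large that, for all $k$,
\[
\|\vp_k\|_\infty<R,\qquad\|\vp_k-\vp_1\|_\infty<\eps/2,\qquad16\|\mu\|/n_1<\eps/3 .
\]
We have $\supp\nu_k\subset F_1$, and statement 2 of Lemma \ref{step} gives
\[
\|\mu-\nu_k\|\le\mu(\T\setminus F_1)+16\|\mu\|/n_1+\mu(F_k).
\]
So it suffices to show that the intersection $F_\infty$ of the decreasing sets $F_k$ has $\mu$-measure $0$.

The sets $P_k'\subset F_k\setminus F_{k+1}$ are pairwise disjoint, whence $\sum_k\mu(P_k)\le8\|\mu\|$. By the Borel--Cantelli lemma, $\mu$-almost every point lies in only finitely many $P_k$. As $F_{k+1}\subset F_k^*\cup P_k$, almost every point of $F_\infty$ belongs to one of the compact sets
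\[
E_j:=\bigcap_{k\ge j}F_k^* .
\]
We split the following integral at the points $N_k^{-2}$ and use $N_{k+1}=N_k^{100}$. Statement 3 of Lemma \ref{step} then yields
\begin{align*}
\int_0^{N_j^{-2}}m\big(U(E_j,t)\cap\T\big)\frac{dt}t
&\le200\sum_{k\ge j}m\big(U(F_k^*,N_k^{-2})\cap\T\big)\log N_k\\
&\le c\sum_{k\ge j}\big(\mu(P_k)+\|\mu\|/N_k\big)<\infty .
\end{align*}
Hence each $E_j$ is a Beurling--Carleson set, and $\mu(E_j)=0$. This shows $\mu(F_\infty)=0$, and we can take $\vp=\vp_k$ and $\nu=\nu_k$ with $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal P$ be a countable dense subset of $H^2$ consisting of polynomials without zeros on $\T$. For $p,q\in\mathcal P$ and rational $\delta>0$, let $\mathcal O(p,q,\delta)$ be the set of all $\vp\in\mathcal B_R$ for which there are $x\in K_\theta$ and $n\in\N$ with
\[
\|x-P_\theta p\|_2<\delta,\qquad\|A_\vp^nx-P_\theta q\|_2<\delta .
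\]
By dominated convergence, $\vp\mapsto A_\vp^nx=P_\theta(\vp^nx)$ is continuous on $\mathcal B_R$. So these sets are open. By Birkhoff's theorem, their intersection consists exactly of the $\vp\in\mathcal B_R$ for which $A_\vp$ is hypercyclic. In view of Baire's theorem it remains to show that each $\mathcal O(p,q,\delta)$ is dense.

Let $\vp_0\in\mathcal B_R$, and let $0<\eps<\|\mu\|$ be so small that
\[
\sqrt{2\eps}\,\max\{\|p\|_\infty,\|q\|_\infty\}<\delta .
\]
We take $\vp$, $\nu$ and $d$ from Proposition \ref{periodic}. Since $\supp\nu$ lies in a proper subarc of $\T$, the function $q/p$ has a holomorphic logarithm $f$ near $\supp\nu$. By Lemma \ref{interp}, $v:=S_\nu C_\nu f$ belongs to $H^\infty$. Near $\supp\nu$ we have $pe^v-q=q(e^{v-f}-1)$, and hence $pe^v-q\in S_\nu H^\infty$.

For a multiple $n$ of $d$ put $\eta:=\vp e^{v/n}$. If $n$ is large, then $\eta\in\mathcal B_R$ and $\|\eta-\vp_0\|_2<\eps$. Moreover,
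\[
\eta^np-q=(\vp^n-1)pe^v+(pe^v-q)\in S_\nu H^\infty .
\]
Multiplying by $S_{\mu-\nu}$, we see that $x:=P_\theta(S_{\mu-\nu}\,p)$ satisfies
\[
A_\eta^nx=P_\theta(\eta^nS_{\mu-\nu}\,p)=P_\theta(S_{\mu-\nu}\,q).
\]
Since
\[
\|S_{\mu-\nu}-1\|_2^2=2-2e^{-\|\mu-\nu\|}\le2\eps ,
\]
both $\|x-P_\theta p\|_2$ and $\|A_\eta^nx-P_\theta q\|_2$ are smaller than $\delta$. Thus $\eta\in\mathcal O(p,q,\delta)$, and the proof is complete.
\end{proof}

\end{document}
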